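\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{{\mathrm{U}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\SP}{{\mathrm{Sp}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title[Mock--Gaussian Behaviour and Multiple Zeros]
{Mock--Gaussian Behaviour, Multiple Zeros and the Alternative Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct point processes having all the correlations, of every order,
that Rudnick and Sarnak established for the zeros of the Riemann zeta
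function. In one of them $1/48$ of the points are multiple, and in another
a positive proportion are off the line. So these correlations cannot show
that almost all zeros are simple, or critical, and the same holds for any
fixed Fourier support. We also answer a question of Lagarias and Rodgers:
their Alternative Hypothesis process is not the only one with half-integer
gaps and these correlations.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much can be deduced from the known correlations of
the zeros $\frac12+\ii\gamma$ of $\zeta(s)$. Write $e(x)=e^{2\pi\ii x}$ and
$S(x)=\sin(\pi x)/\pi x$. A \emph{test function} is a function
$$
f(x)=\int_{\R^k}\widehat f(\xi)\,e(x\cdot\xi)\,\dd\xi,
\qquad \widehat f\in C_c^\infty(\R^k).
$$
It is entire, and decays rapidly when the imaginary parts of its arguments
are bounded. The sine process, which is the scaling limit of the eigenphases
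of a random unitary matrix, satisfies
\begin{equation}\label{eq:sine}
\E\sideset{}{^*}\sum f(x_{j_1},\dots,x_{j_k})
=\int_{\R^k}f(x)\det\bigl(S(x_i-x_j)\bigr)_{i,j\le k}\,\dd x,
\end{equation}
where the star means that the indices are distinct.

Rescale the $\gamma$ to have unit mean spacing, and view them from a random
large height. On the Riemann Hypothesis, Montgomery \cite{Mo} ($k=2$), Hejhal
\cite{He} ($k=3$) and Rudnick and Sarnak \cite{RS} (all $k$) proved that
\eqref{eq:sine} holds in the limit when $\widehat f$ is supported in
\begin{equation}\label{eq:RS}
|\xi_1|+\dots+|\xi_k|<2.
\end{equation}
A smoothed version in \cite{RS} is unconditional, the $\gamma$ being allowed
to be complex. In the range \eqref{eq:RS} the moments of linear statistics are
Gaussian, which is the mock-Gaussian behaviour of Hughes and Rudnick \cite{HR}.

The case $k=2$ gives, on the Riemann Hypothesis, that two thirds of the zeros
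are simple \cite{Mo}. Mollifiers give $19/27$ \cite{CGG,BHB}; see \cite{Xu} for
recent work. Alp\"oge and Furman \cite{AF} (see also Lamzouri \cite{La}) have
now shown unconditionally that more than two thirds of the zeros are simple and
on the line. With no restriction on the support, $k=2$ would give $100\%$
\cite{GM,GLSS}. It is natural to ask whether one could reach $100\%$ by
keeping the support fixed and letting $k$ grow instead.

For small gaps the corresponding limit is understood. Lagarias and Rodgers
\cite{LR1} and Tao \cite{Tao} found a process which satisfies \eqref{eq:sine}
in the range \eqref{eq:RS} and has all its gaps in $\frac12\Z$. This
\emph{Alternative Hypothesis process} is the determinantal process on
$\frac12\Z$ with kernel $\frac12S(x-y)$, translated at random. Gaps of size
$\frac12+\epsilon$ between zeros have since been obtained by Bondarenko and
Heap \cite{BH} and by Durkan and Pearce-Crump \cite{DP}. However, this process
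has simple real points, as do the discrete sine processes of \cite{LR2}, so it
does not bear on our question. Nor do examples which match only the pair
correlation.

We will show that the answer is no. Our processes live in a horizontal strip,
are symmetric under conjugation, and are stationary under real translations.
Points are counted with multiplicity. Following \cite{LR2}, we say that a process
\emph{mimics the sine process at bandwidth $B$} if \eqref{eq:sine} holds for
every $k$ whenever $\widehat f$ is supported in $[-B,B]^k$. Such a process has
intensity $1$. By stationarity, both sides of \eqref{eq:sine} depend only on
the restriction of $\widehat f$ to the hyperplane $\sum\xi_j=0$, where
\eqref{eq:RS} implies $|\xi_j|<1$. Hence bandwidth $1$ covers all of
\eqref{eq:RS}.

\begin{thm}\label{thm:main}
Let $B>0$.

i) There is a stationary process on $\R$ which mimics the sine process at
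bandwidth $B$, and in which the multiple points have intensity
$$
\frac1{6(1+B)^3}.
$$

ii) For each $\eta>0$ there is a stationary process on
$\R\cup(\R\pm\ii\eta/2)$ which mimics the sine process at bandwidth $B$, and
in which the non-real points have positive intensity. This intensity tends to
$\frac1{24}(1+B)^{-3}$ as $\eta\to0$.
\end{thm}

Thus the Rudnick--Sarnak correlations, taken all together, cannot show that
more than $47/48$ of the zeros are simple, even if all the zeros are known to
be on the line. Nor can they show that more than $191/192$ are on the line.

\begin{remark}
The order of magnitude in i) is correct for large $B$, since the intensity can
never exceed $B^{-3}$ (see Section~\ref{sec:limit}). We do not claim that the
constants are optimal. The theorem concerns deductions from correlations, and
does not restrict methods which use other arithmetic information.
\end{remark}

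Lagarias and Rodgers \cite[Section 6]{LR1} ask whether the Alternative
Hypothesis process is the only one with half-integer gaps and the
Rudnick--Sarnak correlations. Rodgers and Vallabhaneni \cite{RV} suggest that
it probably is not. The case $R=2$ of the next theorem settles this.

\begin{thm}\label{thm:AH}
Let $R>0$. There is a stationary simple process on $\R$, with all its gaps in
$\frac12\Z$, which is not the Alternative Hypothesis process, but has the same
correlations of every order for test functions with $\widehat f$ supported in
$\sum|\xi_j|\le R$.
\end{thm}

\subsection{Correlations and cumulants}
Hughes and Rudnick \cite{HR}, building on Soshnikov \cite{So}, obtain exact
identities for moments of traces by passing to cumulants, which are sums over
cycles, and then counting Fourier frequencies. The higher cumulants vanish
until the frequencies are large enough to detect the size of the matrix.

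Our construction has a formal resemblance to this. We multiply Weyl's density by a sum
which has the shape of a moment expanded in cumulants, with a single cumulant
of our choice. A count of frequencies shows that this cumulant is invisible to
band-limited test functions, and that takes care of all orders of correlation
at once. The difficulty is that the resulting measure is signed. To prove it
positive we write the sum as a determinant, which is possible because the
cycles of length at least three cancel.

On the lattice $\frac12\Z$ Weyl's density leaves no band of frequencies unused,
and Theorem~\ref{thm:AH} needs a further step. We find independent random signs
inside the ensemble, and perturb them only in products of many signs. One of
the frequencies in such a product must then be small, and small frequencies can
be annihilated by linear algebra.

For the symplectic and orthogonal groups the analogous question is about
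vanishing at the central point. This is an easier problem, and in finite rank
it has an exact answer.

\begin{thm}\label{thm:central}
Let $G$ be $\SP(2g)$ or $\SO(2g)$, and let $d\ge1$. Consider the probability
measures on the eigenphases $(\theta_1,\dots,\theta_g)\in[0,\pi]^g$ which agree
with Haar measure on all symmetric polynomials of degree at most $2d$ in each
$\cos\theta_j$. The largest possible probability that $1$ is an eigenvalue is
$K_g/K_{g+d}$, where
$$
K_m=\begin{cases}
m(m+1)(2m+1)/6 & \text{for }\SP(2g),\\
2m-1 & \text{for }\SO(2g).
\end{cases}
$$
\end{thm}

With $d=\lceil Bg\rceil$ these polynomials include every $k$-level density
with support in $[-B,B]^k$, and the two ratios tend to $(1+B)^{-3}$ and
$(1+B)^{-1}$. For quadratic Dirichlet $L$--functions all the $k$-level
densities are known, on GRH, in the range \eqref{eq:RS} \cite{Gao,ERR}. The
one-level density shows that more than $94.2\%$ of the central values are
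non-zero \cite{OS,ILS}. Taking $B=2$, we see that all the densities together
cannot give more than $26/27$, which is about $96.3\%$.

\section{Perturbations of Haar measure}

Write the eigenvalues of $U\in\U(n)$ as $e(x_j/n)$, with $x_j\in\R/n\Z$. A
trigonometric polynomial will mean a Laurent polynomial in the $e(x_j/n)$, and
its degree in $x_j$ is the largest absolute value of an exponent of
$e(x_j/n)$. Put $s(x)=\sin(\pi x/n)$. By Weyl's formula, Haar measure has
density
$$
D(x)=\frac1{n!}\prod_{i<j}4s(x_i-x_j)^2
$$
with respect to the uniform probability measure. This is a trigonometric
polynomial of degree $n-1$ in each variable.

Fix integers $N\ge n\ge2$ and real numbers $\eta\ge0$, $\tau>0$, and set
$\kappa=\pi\eta/n$. Let $\lambda$ be the uniform probability measure on the
points
$$
a_y=\frac{ny}{2N},\qquad y\in\Z/2N\Z.
$$
It integrates trigonometric polynomials of degree less than $2N$ exactly. Put
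$$
v(d)=\frac{(-1)^d\sin^2(\pi d/2N)}{\sin^2(\pi d/2N)+\sinh^2\kappa}\quad(d\ne0),
\qquad
w=\frac{2N\tanh\kappa}{\sinh(2N\kappa)},
$$
with $w=1$ when $\kappa=0$. On $(\C/n\Z)^2$ define a symmetric signed measure
$\nu=\nu_0+\nu_1$ by
\begin{align*}
\nu_0&=\frac{\tau}{(2N)^2}\sum_{y\ne y'}v(y-y')\,\delta_{(a_y,\,a_{y'})},\\
\nu_1&=\frac{\tau}{(2N)^2}\,\frac w2\sum_y\sum_\pm
\delta_{(a_y\pm\ii\eta/2,\;a_y\mp\ii\eta/2)}.
\end{align*}
We call a pair drawn from $\nu_1$ \emph{special}. It is a double point if
$\eta=0$, and a pair of conjugate points otherwise.

A \emph{matching} $\m$ of a set is a collection, possibly empty, of disjoint
two-element subsets. For a matching of $\{1,\dots,n\}$ put
$$
D_\m(x)=D(x)\prod_{\{i,j\}\in\m}\frac1{N^2s(x_i-x_j)^2}.
$$
This is still a trigonometric polynomial, of degree at most $n-1$ in each
variable. Our first perturbation of Haar measure is
\begin{equation}\label{eq:mu}
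\mu(\dd x)=\sum_\m D_\m(x)\prod_{\{i,j\}\in\m}\nu(\dd x_i,\dd x_j)
\prod_{l\text{ unmatched}}\lambda(\dd x_l).
\end{equation}

The second starts from Tao's ensemble ACUE \cite{Tao}. This is the random
$n$-element subset of $\frac12\Z/n\Z$ with probabilities proportional to $D$.
It is determinantal, its kernel being the projection onto $n$ consecutive
characters of that group. In particular each site is occupied with probability
$\frac12$. For any configuration we write
$$
p_m=\sum_j e(mx_j/n)=\Tr U^m.
$$

\subsection{Summary}
The calculations of the next section give the following results for finite $n$.

\begin{thm}\label{thm:finite}
Suppose that $\eta=0$ and $\tau=1$, or that $\eta>0$ and $\tau=\frac14$. Then
$\mu$ is a probability measure, and it agrees with Haar measure on
trigonometric polynomials of degree at most $N-n$ in each variable. The
expected number of points belonging to special pairs is
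\begin{equation}\label{eq:count}
\frac{\tau w}{2N^3\sinh^2\kappa}
\left(\frac{\sinh^2(n\kappa)}{\sinh^2\kappa}-n^2\right),
\end{equation}
which for $\eta=0$ is to be read as $\tau n^2(n^2-1)/6N^3$.
\end{thm}

For $N=2n$ the measure $\mu$ therefore has all the Gaussian moments of traces
found by Diaconis and Shahshahani \cite{DS}.

\begin{thm}\label{thm:finiteAH}
Let $R>0$. There are a finite set $\Lambda\subset\Z$ and a constant $c>0$ such
that, for infinitely many $n$, some probability measure on the $n$-element
subsets of $\frac12\Z/n\Z$ has the following properties.

i) It agrees with ACUE on $p_{m_1}\cdots p_{m_k}$ whenever $\sum|m_i|\le Rn$.

ii) The expected number of $x\in\frac12\Z/n\Z$ for which all of $x+\Lambda$ is
occupied exceeds the value for ACUE by at least $cn$.
\end{thm}

\section{Frequency counts and positivity}

\subsection{The calculation for $\mu$}

\begin{lem}\label{lem:kill}
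If $|k|<N$ and $|l|<N$ then $\int e\bigl((kx+lx')/n\bigr)\,\nu(\dd x,\dd x')=0$.
\end{lem}

\begin{proof}
By continuity we may assume $\kappa>0$, and then the formula for $v$ gives
$v(0)=0$. The measure $\nu$ is invariant under translating both variables by
$a_1$. So the integral vanishes unless $2N$ divides $k+l$, that is unless
$l=-k$. In that case we must show that
\begin{equation}\label{eq:vhat}
\sum_{d\bmod 2N}v(d)\,e(kd/2N)=-w\cosh(2\kappa k).
\end{equation}
The Fourier series of the Poisson kernel gives
$$
v(d)=(-1)^d\Bigl(1-\tanh\kappa\sum_{j\in\Z}e^{-2\kappa|j|}e(jd/2N)\Bigr).
$$
The term $1$ contributes nothing to \eqref{eq:vhat}, since
$k\not\equiv N\pmod{2N}$. The rest contributes
$$
-2N\tanh\kappa\sum_{j\equiv N-k\ (2N)}e^{-2\kappa|j|}
=-2N\tanh\kappa\;\frac{e^{-2\kappa(N-k)}+e^{-2\kappa(N+k)}}{1-e^{-4\kappa N}},
$$
which is $-w\cosh(2\kappa k)$.
\end{proof}

For $Y\subset\{0,1,\dots,2N-1\}$ put
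$$
Z(Y)=\sum_\m\prod_{\{y,y'\}\in\m}u(y-y'),\qquad
u(d)=\frac{\tau(-1)^d}{N^2\bigl(\sin^2(\pi d/2N)+\sinh^2\kappa\bigr)},
$$
the sum being over the matchings of $Y$.

\begin{lem}\label{lem:pos}
Under the hypotheses of Theorem~\ref{thm:finite}, $Z(Y)\ge0$ for every $Y$.
\end{lem}

We prove this lemma after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $F$ have degree at most $N-n$ in each variable. Then $FD_\m$ has degree
less than $N$ in each variable. By Lemma~\ref{lem:kill} every non-empty
matching contributes $0$ to $\int F\,\dd\mu$, and the empty matching
contributes the Haar integral of $F$. In particular $\mu$ has total mass $1$.

To see that $\mu\ge0$, substitute $\nu=\nu_0+\nu_1$ in \eqref{eq:mu} and
collect the terms with a given set $\m_1$ of special pairs. Fix the positions
of all the points. Those outside $\m_1$ are lattice points. If two of them
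coincide then every term vanishes, because $\nu_0$ does not charge the diagonal
and so the corresponding factor of $D$ has not been removed. Otherwise they are
the points $a_y$, $y\in Y$, for some set $Y$, and the collected terms add up to
a positive multiple of
$$
D_{\m_1}(x)\,Z(Y).
$$
The factors of $D_{\m_1}$ are squares of real numbers or occur in conjugate
pairs, so $D_{\m_1}(x)\ge0$. Positivity now follows from Lemma~\ref{lem:pos}.
The same formula shows that two points can coincide only if they form a special
pair.

Finally we find the probability that $\{1,2\}$ is special. Any further pair in
the matching integrates to zero, by Lemma~\ref{lem:kill}. What is left involves
only the two-point function of $\U(n)$,
$$
n(n-1)\int D(x)\,\lambda(\dd x_3)\cdots\lambda(\dd x_n)
=n^2-\frac{\sin^2\pi(x_1-x_2)}{s(x_1-x_2)^2},
$$
an identity which extends to complex $x_1,x_2$. We divide by
$N^2s(x_1-x_2)^2$, put $x_1-x_2=\pm\ii\eta$, and multiply by the mass
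$\tau w/2N$ of $\nu_1$. The result is \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
Put $H_{yy'}=1/\bigl(N\sin(\pi(y-y')/2N)\bigr)$ for $y\ne y'$, and $H_{yy}=0$.
Let $O$ be the $N\times N$ block of $H$ with $y$ even and $y'$ odd. We claim
that $O$ is orthogonal. Consider the vectors
$b_y=N^{-1/2}\bigl(e(ky/2N)\bigr)_k$, where $k$ runs from $-(N-1)/2$ to
$(N-1)/2$ in unit steps. For $y\ne y'$ their inner products are
$\sin(\pi(y-y')/2)H_{yy'}$. So the even $y$ give one orthonormal basis of
$\C^N$ and the odd $y$ give another. Up to the signs of its rows and columns,
$O$ is the matrix relating the two, which proves the claim.

Suppose $\eta=0$ and $\tau=1$, and let $C=\bigl((-1)^yH_{yy'}\bigr)_{y,y'\in Y}$.
We claim that
\begin{equation}\label{eq:det}
Z(Y)=\det(1+C).
\end{equation}
Expand the determinant in cycles. A fixed point contributes $1$, and a
transposition contributes $-C_{yy'}C_{y'y}=u(y-y')$. It remains to show that
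the cyclic permutations $\rho$ of a given set of $\ell\ge3$ elements contribute
$0$ in total. With $z_y=e(y/2N)$, their sum is a multiple of
$$
\sum_\rho\prod_y\frac1{z_y-z_{\rho(y)}}.
$$
Each $\rho$ arises in one way by inserting a chosen element, with value $z$,
into a cycle on the other $\ell-1\ge2$ elements. Inserting it between $y$ and
$y'$ multiplies the product by
$$
\frac{z_y-z_{y'}}{(z_y-z)(z-z_{y'})}=\frac1{z_y-z}-\frac1{z_{y'}-z},
$$
and this sums to zero around the cycle. That proves \eqref{eq:det}.

Since $H$ is antisymmetric, $\frac12(C+C^T)$ is a principal submatrix of
$\left(\begin{smallmatrix}0&O\\O^T&0\end{smallmatrix}\right)$, and so has norm
at most $1$. For $0\le t<1$ the real matrix $1+tC$ therefore has positive
definite symmetric part, and is invertible. Its determinant is $1$ at $t=0$,
so it stays positive, and $Z(Y)\ge0$.

Now suppose $\tau=\frac14$. The weight $u(d)$ is negative only for odd $d$, and
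$\sum_{d\text{ odd}}|u(d)|\le\frac14$ because the rows of $O$ are unit vectors.
We have $Z(\emptyset)=1$, and we show by induction on $|Y|$ that
$Z(Y)\ge\frac12Z(Y\setminus\{y\})>0$ for each $y\in Y$. Indeed,
$$
Z(Y)=Z(Y\setminus\{y\})+\sum_{y'\in Y\setminus\{y\}}u(y-y')\,Z(Y\setminus\{y,y'\})
\ge\Bigl(1-\frac14\cdot2\Bigr)Z(Y\setminus\{y\}).
$$
This completes the proof.
\end{proof}

\begin{remark}
The identity \eqref{eq:det} is a classical instance of the boson--fermion
correspondence, see \cite[Chapter 12]{DMS}. The cancellation of the long cycles
is the counterpart, for the kernel $1/\sin$, of the vanishing of the higher
cumulants in \cite{So,HR}. The recursion in the last paragraph is that of
Heilmann and Lieb \cite{HL}.
\end{remark}

\subsection{The calculation for ACUE}

Divide $\frac12\Z/n\Z$ into the \emph{cells} $\{j,j+\frac12\}$, $j\in\Z/n\Z$.
If cell $j$ contains exactly one point, put $\sigma_j=-1$ or $+1$ according as
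that point is $j$ or $j+\frac12$. For a set $\Lambda$ of cells we write
$\sigma_\Lambda=\prod_{j\in\Lambda}\sigma_j$, and similarly for other sequences.
The first lemma uses the coupling of Edwards and Sokal \cite{ES}.

\begin{lem}\label{lem:signs}
ACUE can be coupled with a random variable $\F$ which determines a set $I$ of
cells, and the configuration outside these cells, in such a way that:
\begin{itemize}
\item Given $\F$, each cell of $I$ contains one point, and the $\sigma_j$,
$j\in I$, are independent uniform signs.
\item The law of $I$ is translation invariant, and $\E|I|\ge c_0n$ for an
absolute constant $c_0>0$.
\end{itemize}
\end{lem}

\begin{proof}
Condition on the number of points in each cell, and let $I_0$ be the set of
cells with one point. Since $\log D$ is, up to a constant, a sum of terms
$\log s(x-x')^2$, the conditional law of the signs on $I_0$ is proportional to
\begin{equation}\label{eq:ising}
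\exp\Bigl(\sum_jh_j\sigma_j+\sum_{i<j}J_{ij}\sigma_i\sigma_j\Bigr).
\end{equation}
Here $J_{ij}=J_{ji}$ is a constant times a second difference of $\log s^2$ at
$i-j$. Hence $J_{ij}\ll\|i-j\|^{-2}$, where $\|\cdot\|$ is the distance to
$n\Z$, and $\sum_i|J_{ij}|\ll1$.

Changing $\sigma_j$ from $-1$ to $+1$ changes the exponent by
$$
2h_j+2\sum_{i\ne j}J_{ij}\sigma_i=\sum_l a(x_l),
$$
where $a(x)=\log s(j+\frac12-x)^2-\log s(j-x)^2$ outside cell $j$, and $a=0$ on
that cell. The function $a$ is odd about $j+\frac14$, and
$a(x)\ll\|x-j\|^{-1}$. So under ACUE the linear statistic $\sum_la(x_l)$ has
mean $0$. If $K$ is the kernel of ACUE, its variance is
$$
\frac12\sum_xa(x)^2-\sum_{x,x'}a(x)a(x')|K(x,x')|^2\le\frac12\sum_xa(x)^2\ll1,
$$
because the matrix $\bigl(|K(x,x')|^2\bigr)$ is positive semi-definite. A cell
is doubly occupied with probability at most $\frac14$, so $j\in I_0$ with
probability at least $\frac12$. By Chebyshev's inequality there is an absolute
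constant $C_0$ such that, with probability at least $\frac14$, we have both
$j\in I_0$ and $|h_j|\le C_0$.

Let $t$ denote any one of the terms in the exponent of \eqref{eq:ising}, and
note that $|t|$ does not depend on the signs. Given the configuration, leave
each term unmarked with probability $e^{-|t|-t}$ and mark it otherwise,
independently. In the joint law of signs and marks, an unmarked term
contributes the factor $e^{-|t|}$ and a marked term the factor $e^t-e^{-|t|}$.
Let $I$ be the set of cells of $I_0$ which occur in no marked term. Then the
joint weight does not depend on the signs in $I$. We may thus take $\F$ to
consist of the numbers of points in the cells, the marks, and the signs outside
$I$.

Given the configuration, a cell $j\in I_0$ lies in $I$ with probability at
least $\exp(-2|h_j|-2\sum_i|J_{ij}|)$. This gives the bound for $\E|I|$. The
whole construction commutes with integer translations.
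\end{proof}

Put $\delta=c_0/8$. Consider the space $V$ of real sequences $\varphi$ on
$\Z/n\Z$ which vanish outside $I$ and satisfy
\begin{equation}\label{eq:gap}
\sum_j\varphi_j\,e(kj/n)=0\qquad\text{for }|k|\le\delta n.
\end{equation}
Its dimension is at least $|I|-2\delta n-1$. At a vertex of the polytope
$\{\varphi\in V:\max|\varphi_j|\le1\}$, at least $\dim V$ coordinates equal
$\pm1$. Choose a vertex $\varphi$ uniformly at random, independently of the
signs given $\F$, and adjoin it to $\F$. Then $\varphi$ is stationary, and for
large $n$
\begin{equation}\label{eq:size}
|\varphi_j|\le1,\qquad \E\,\varphi_0^2\ge c_0/2.
\end{equation}

Fix integers $L\ge2/\delta$ and $r\ge2R/\delta$, with $r$ divisible by $4$, and
take $n=Lq$ with $q$ odd. The functions
$$
\psi_a(j)=\frac1{\sqrt{nq}}\sum_{|k|\le(q-1)/2}
e\Bigl(\frac{k(j-aL-\frac12)}n\Bigr),\qquad 0\le a<q,
$$
are real and orthonormal on $\Z/n\Z$. Hence the $q\times q$ matrix
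$$
A_{aa'}=\sum_{j\in I}\sigma_j\varphi_j\,\psi_a(j)\psi_{a'}(j)
$$
has norm at most $1$. Call the sets $\{br,\dots,br+r-1\}$, for
$0\le b<\lfloor q/r\rfloor$, \emph{blocks}. We define
\begin{equation}\label{eq:W}
W=\sum_T\det(A_{aa'})_{a,a'\in T}
=\sum_T\ \sum_{\substack{\Lambda\subset I\\|\Lambda|=|T|}}
\sigma_\Lambda\,\varphi_\Lambda\,\Delta_T(\Lambda)^2,
\end{equation}
where $T$ runs over all unions of blocks and
$\Delta_T(\Lambda)=\det(\psi_a(j))_{a\in T,\,j\in\Lambda}$. The second equality
is the Cauchy--Binet formula. The empty set contributes $1$, so
$\E(W\mid\F)=1$.

\begin{lem}\label{lem:Wpos}
We have $W\ge0$.
\end{lem}

\begin{proof}
We use a form of Asano's contraction \cite{As}. Let $Z$ be the diagonal matrix
equal to $z_b$ on the $b$th block and to $0$ on the remaining indices. Since
$\|A\|\le1$, the polynomial $\det(1+ZA)$ has no zeros when all $|z_b|<1$. It
has degree at most $r$ in each variable.

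If $\alpha_0+\dots+\alpha_rz^r$ has no zeros in $|z|<1$, then $\alpha_0\ne0$
and $|\alpha_r|\le|\alpha_0|$, so $\alpha_0+\alpha_rz^r$ has none either.
Applying this to each variable in turn, we find that
$$
\sum_Tt^{|T|}\det(A_{aa'})_{a,a'\in T}\ne0\qquad(0\le t<1).
$$
This sum is real and equals $1$ at $t=0$. Now let $t\to1$.
\end{proof}

\begin{lem}\label{lem:Winv}
If $P=p_{m_1}\cdots p_{m_k}$ with $\sum|m_i|\le Rn$, then
$\E(WP\mid\F)=\E(P\mid\F)$.
\end{lem}

\begin{proof}
Given $\F$, we have $p_m=\beta_m+\gamma_m\sum_{j\in I}\sigma_je(mj/n)$ with
constants $\beta_m,\gamma_m$. Put $\vartheta_j=\sum_it_i\gamma_{m_i}e(m_ij/n)$.
For small $t_i$ and $\Lambda=\{j_1,\dots,j_\ell\}\subset I$,
$$
\E\Bigl(\sigma_\Lambda\,e^{\sum t_ip_{m_i}}\Bigm|\F\Bigr)
=e^{\sum t_i\beta_{m_i}}\prod_{j\in I}\cosh\vartheta_j
\prod_{j\in\Lambda}\tanh\vartheta_j.
$$
Only the last product depends on $\Lambda$. Take the coefficient of
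$t_1\cdots t_k$, in which each $t_i$ is used once. It follows that, for
distinct $j_1,\dots,j_\ell\in I$, the number $\E(\sigma_\Lambda P\mid\F)$ is
given by a fixed linear combination of characters
$$
e\bigl((k_1j_1+\dots+k_\ell j_\ell)/n\bigr),\qquad
|k_1|+\dots+|k_\ell|\le Rn,
$$
the $k_l$ being sums of the $m_i$ over disjoint sets of indices.

Consider a non-empty $T$ in \eqref{eq:W}, so that $\ell=|T|\ge r$. At the cost
of a factor $1/\ell!$ we may sum over all
$(j_1,\dots,j_\ell)\in(\Z/n\Z)^\ell$, since $\varphi$ vanishes outside $I$ and
$\Delta_T$ vanishes when two arguments coincide. In each character above, some
$k_l$ satisfies $|k_l|\le Rn/r\le\delta n/2$. As a function of $j_l$,
$\Delta_T^2$ involves only frequencies of size at most $q-1\le\delta n/2$. So
the sum over $j_l$ vanishes by \eqref{eq:gap}, and only $T=\emptyset$
contributes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finiteAH}]
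Multiply the joint law of the configuration and $\F$ by $W$. By
Lemmas~\ref{lem:Wpos} and \ref{lem:Winv}, this gives a probability measure
satisfying i).

We next choose $\Lambda$. Pass to a sequence of $q$ along which $\varphi$
converges in law to a stationary sequence $\varphi'$ on $\Z$. By \eqref{eq:gap}
and \eqref{eq:size}, the measure on $\R/\Z$ with Fourier coefficients
$\E\,\varphi'_0\varphi'_d$ is non-zero and vanishes on $(-\delta,\delta)$. It
is not a multiple of Lebesgue measure, so $\E\,\varphi'_0\varphi'_d\ne0$ for
some $d\ge1$. As $r/2$ is even, Jensen's inequality gives
$$
\E\Bigl(\frac1M\sum_{j=1}^M\varphi'_j\varphi'_{j+d}\Bigr)^{r/2}
\ge\bigl(\E\,\varphi'_0\varphi'_d\bigr)^{r/2}>0
$$
for every $M$. When the left side is expanded, the terms with a repeated index
contribute $O_r(1/M)$. So there is an $r$-element set $\Lambda\subset\Z$ with
$\E\,\varphi'_\Lambda>0$. Consequently $\E\,\varphi_\Lambda$ is bounded below
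by a positive constant for large $n$ in our sequence.

Let $x=j$ or $j+\frac12$, with $j$ an integer. Given $\F$, the indicator that
$x+\Lambda$ is occupied is a polynomial in the signs on $(j+\Lambda)\cap I$. It
has degree less than $r$ unless $j+\Lambda\subset I$, and then its top term is
$2^{-r}\sigma_{j+\Lambda}$, since $r$ is even. Every term of $W-1$ has degree
at least $r$. So the probability that $x+\Lambda$ is occupied changes by exactly
\begin{equation}\label{eq:change}
2^{-r}\,\E\,\varphi_\Lambda\sum_{T\text{ a block}}\Delta_T(j+\Lambda)^2\ \ge0.
\end{equation}

If $j=brL$ and $T$ is the $b$th block, then $\Delta_T(j+\Lambda)$ does not
depend on $b$, and tends as $q\to\infty$ to
$$
L^{-r/2}\det\bigl(S(y_i-a)\bigr)_{0\le a<r,\ i\in\Lambda},
\qquad y_i=\frac{i-\frac12}L.
$$
The $y_i$ are distinct non-integers, and
$S(y-a)=(-1)^a\sin(\pi y)/\pi(y-a)$. So this is a non-zero multiple of a
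non-vanishing Cauchy determinant. Thus \eqref{eq:change} is bounded away from
zero for $\lfloor q/r\rfloor\gg n$ values of $x$, which proves ii).
\end{proof}

\section{The scaling limit}\label{sec:limit}

We now deduce Theorems~\ref{thm:main} and \ref{thm:AH}. Given one of our random
configurations in $\C/n\Z$, translate it by a uniform element of $\R/n\Z$ and
lift it periodically to $\C$. The result is a stationary process $X_n$. Its
points have bounded imaginary parts, and each vertical strip of unit width
contains a bounded number of them, uniformly in $n$. Such configurations form a
compact space, so a subsequence of the $X_n$ converges in law to a stationary
process $X$.

For a test function $f$, the sum $\sum^*f$ is bounded and continuous on that
space. The terms involving two lifts of the same point contribute $o(1)$, by
the rapid decay of $f$. Poisson summation therefore gives, along the
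subsequence,
\begin{equation}\label{eq:limit}
\E\sideset{}{^*}\sum_Xf=\lim_n\ \frac1{n^k}
\sum_{\substack{m\in\Z^k\\m_1+\dots+m_k=0}}\widehat f\Bigl(\frac mn\Bigr)\,
\E\sideset{}{^*}\sum_{j_1,\dots,j_k\le n}
e\Bigl(\frac{m_1x_{j_1}+\dots+m_kx_{j_k}}n\Bigr).
\end{equation}
For Haar measure the right side tends to that of \eqref{eq:sine}, since the
kernel $\sin(\pi x)/ns(x)$ is bounded and tends to $S(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:finite} with $N=\lceil(1+B)n\rceil$. If $\widehat f$ is
supported in $[-B,B]^k$, the inner sum in \eqref{eq:limit} has degree at most
$Bn\le N-n$ in each variable, because the indices are distinct. Its expectation
is then the same as for Haar measure. So $X$ mimics the sine process at
bandwidth $B$.

Distinct positions in $X_n$ are separated by a distance bounded below, so the
intensity of multiple points, or of non-real points, passes to the limit.
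Dividing \eqref{eq:count} by $n$, we find that it is
$$
\frac{\tau}{2(1+B)^3}\cdot\frac{2\pi(1+B)\eta}{\sinh(2\pi(1+B)\eta)}
\cdot\frac{\sinh^2(\pi\eta)-\pi^2\eta^2}{\pi^4\eta^4}.
$$
This is positive, and its value at $\eta=0$ is $\frac\tau6(1+B)^{-3}$. Take
$\tau=1$ for i) and $\tau=\frac14$ for ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AH}]
Use the measures of Theorem~\ref{thm:finiteAH}. The limit $X$ is simple and has
its gaps in $\frac12\Z$. The same procedure applied to ACUE gives the
Alternative Hypothesis process, by convergence of the kernels.

By inclusion--exclusion, the inner sum in \eqref{eq:limit} is a combination of
products $\prod_lp_{m'_l}$ with $\sum|m'_l|\le\sum|m_i|$. So part i) of
Theorem~\ref{thm:finiteAH} shows that the two processes have the same
correlations in the stated range. By part ii), the translates of $\Lambda$
contained in the configuration have different intensities in the two processes.
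\end{proof}

We also owe the upper bound $B^{-3}$ for a real process which mimics the sine
process at bandwidth $B$. This is Montgomery's argument. Take
$f(x,y)=h(x-y)^2\chi(y)$, where $\widehat h$ is real, even and supported inside
$(-B/2,B/2)$, and $h(0)=1$, while $\chi\ge0$ has integral $1$ and
$\widehat\chi$ has sufficiently small support. Then \eqref{eq:sine} bounds the
intensity of multiple points by
$$
\int h(x)^2\bigl(1-S(x)^2\bigr)\,\dd x\le\frac{\pi^2}3\int x^2h(x)^2\,\dd x
=\frac1{12}\int\widehat h'(\xi)^2\,\dd\xi.
$$
Letting $\widehat h$ approach $6B^{-3}\max(B^2/4-\xi^2,0)$ gives $B^{-3}$.

\begin{remark}
Theorem~\ref{thm:main} also yields deterministic sequences with the same
limiting correlations and proportions. Place independent samples of $\mu$, for
$n=2,3,\dots$, over consecutive intervals of length $n$. Up to a boundary error
$O(1)$, the $n$th sample contributes an independent term of size $O(n)$ to each
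correlation sum, so Kolmogorov's strong law applies.
\end{remark}

\section{Eigenvalues at the central point}

It remains to prove Theorem~\ref{thm:central}. In the variables
$t_j=\cos\theta_j$, Haar measure is proportional to
$\prod_{i<j}(t_i-t_j)^2\prod_j\omega(\dd t_j)$, where $\omega$ is the semicircle
law on $[-1,1]$ for $\SP(2g)$ and the arcsine law for $\SO(2g)$. The
orthonormal polynomials $P_k$ of $\omega$ are Chebyshev polynomials, and in both
cases $\sum_{k<m}P_k(1)^2=K_m$.

Put $N=g+d$, and let $\omega'$ be the Gauss--Radau quadrature for $\omega$.
This is a positive measure on $N$ nodes in $[-1,1]$, one of which is $1$, and
it agrees with $\omega$ on polynomials of degree at most $2N-2$. The matrix
$\bigl(\omega'(\{t\})^{1/2}P_k(t)\bigr)$, indexed by the nodes $t$ and by
$0\le k<N$, is then orthogonal, so $\omega'(\{1\})=1/K_N$.

Replace $\omega$ by $\omega'$ in Haar measure. The integral of a polynomial of
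degree at most $2d$ in each variable is unchanged, since $2d+2(g-1)=2N-2$. The
new measure is determinantal with kernel $\sum_{k<g}P_k(t)P_k(t')$ relative to
$\omega'$. So the node $1$ is occupied with probability $K_g/K_N$.

To see that this is the maximum, note that symmetric polynomials of degree at
most $d-1$ in each variable take arbitrary values on the $g$-element sets of
nodes other than $1$. Indeed, multiplication by the Vandermonde determinant
identifies them with the antisymmetric polynomials of degree at most $N-2$ in
each variable, and Lagrange interpolation applies. Choose such a real
polynomial $M$ so that
$$
Q=1-M\prod_j(1-t_j)
$$
vanishes on all these sets. Then $Q^2$ has degree at most $2d$ in each variable.
It is everywhere at least the indicator that some $t_j$ equals $1$, with
equality on the support of the measure just constructed. So under any
admissible measure the probability of an eigenvalue at $1$ is at most
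$\E\,Q^2=K_g/K_N$. \qed

\begin{remark}
The polynomial $M$ plays the part of a mollifier, and the limit $(1+B)^{-3}$
has the same form as Soundararajan's bound \cite{Sou} for quadratic
$L$--functions.
\end{remark}

\end{document}
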